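\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hg}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Beta}{\operatorname{Beta}}

\begin{document}
\title{A short proof of the limit theorem for the derivative of self-intersection local time of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a fractional Brownian motion with Hurst parameter $\frac23<H<1$, let $p_\eps$ be the heat kernel, and set
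\[
\alpha_\eps=\int_0^T\int_0^t p_\eps'(B_t-B_s)\dd s\dd t.
\]
Jaramillo and Nualart showed that $\eps^{\frac32-\frac1H}\alpha_\eps$ is asymptotically normal as $\eps\to0$. We give a short, self-contained proof, which needs neither a chaos expansion nor a splitting of the variance according to the order of the time variables. It shows that the convergence holds in $L^2$, toward an explicit multiple of $B_T$. We also give short proofs of their two limit theorems for the chaotic components of $\alpha_\eps$.
\end{abstract}

\section{Introduction}

Consider a real fractional Brownian motion $B$ with Hurst parameter $H$, and a time horizon $T>0$. With $p_\eps(x):=(2\pi\eps)^{-1/2}e^{-x^2/(2\eps)}$, the random variables
\begin{equation}\label{alpha}
\alpha_\eps:=\int_0^T\int_0^t p_\eps'(B_t-B_s)\dd s\dd t
\end{equation}
approximate, up to sign, the spatial derivative at zero of the self-intersection local time of $B$. For Brownian motion this derivative was constructed by Rosen \cite{Ro}. Jung and Markowsky \cite{JM1,JM2} constructed it for $H<\frac23$, and predicted a Gaussian limit after renormalization when $H>\frac23$. Jaramillo and Nualart \cite[Theorem 4.1]{JN} confirmed the prediction: for $\frac23<H<1$,
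\begin{equation}\label{clt}
\eps^{\frac32-\frac1H}\alpha_\eps\stackrel{Law}{\longrightarrow}\mathcal N(0,\sigma^2)\qquad\text{as }\eps\to0,
\end{equation}
where
\begin{equation}\label{sigma}
\sigma^2:=\frac{T^{2H}(2H-1)}{4H\pi}\Beta\Big(\frac1H,\frac{3H-2}{2H}\Big)^2\Beta(2,2H-1).
\end{equation}

Their proof compares the variance of $\alpha_\eps$ with that of its first chaotic component. Both variances are integrals over pairs of time intervals. These are split into three regions, in which the intervals overlap, are nested, or are disjoint. Each region has its own change of variables and its own estimates, based on determinant bounds from \cite{Hu,HN}. The same three regions are used by Yu \cite{Yu} for $H=\frac23$ and by Gu, Jiang and Yu \cite{GJY} in higher dimensions. Das, Markowsky, Wu and Yu \cite{DMWY} also use the comparison with the first chaos, in dimensions two and three.

The purpose of this paper is to prove \eqref{clt} without this machinery. We show (see Theorem \ref{main}) that
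\begin{equation}\label{L2}
\eps^{\frac32-\frac1H}\alpha_\eps\stackrel{L^2}{\longrightarrow}-cB_T,\qquad c:=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{u\dd u}{(1+u^{2H})^{3/2}}.
\end{equation}
The argument rests on two observations. After scaling, the variance is a constant times the integral of $\mu D^{-3/2}$ over pairs of intervals $U,V$, where $\mu$ is the covariance of the two increments and $D$ is a determinant. First, $\mu$ is itself the integral of a positive kernel over $U\times V$. By Tonelli's theorem, it is then enough to integrate $D^{-3/2}$ over the intervals that contain two given points. Second, once $U$ and a point of $V$ are fixed, $D^{-3/2}$ decays at least like the power $-3H$ of the distance from the pair of endpoints of $V$ to a set of at most nine points in the plane. This power is integrable at infinity in the plane precisely when $H>\frac23$. The resulting bound (Lemma \ref{key}) covers all positions of $U$ and $V$ at once, and dominated convergence finishes the proof.

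We also recover the two other theorems of \cite{JN}. They concern the projection $J_{2q-1}[\alpha_\eps]$ on the chaos of order $2q-1$, for $q\ge2$. It converges in $L^2$ if $\frac23<H<\frac34$ (see Theorem \ref{chaosL2}), and it is asymptotically normal after multiplication by $\eps^{1-\frac3{4H}}$ if $\frac34<H<\frac{4q-3}{4q-2}$ (see Theorem \ref{chaosCLT}). Here one application of the triangle inequality, in the variable $t-s$, replaces the integrability estimates of \cite[Lemmas 5.8 and 5.9]{JN}.

Several ingredients are not new. The covariance formula in Lemma \ref{gauss}, the use of scaling, and the insight that the linear part of $\alpha_\eps$ dominates are all in \cite{JN}. The identification of the limit in \eqref{L2} is not stated there, but it could be deduced from that work with one more computation. Lemma \ref{lnd} is a form of Pitt's two-sided local nondeterminism \cite{Pi}, and we reproduce the classical Fourier proof. Applying this property to one endpoint given the others is common in moment estimates; see for instance \cite{DMWY}. The contraction estimate in Theorem \ref{chaosCLT} adapts a standard proof of the Breuer--Major theorem \cite[Chapter 7]{NPbook}. Our contribution is the pair of observations above and the use of the triangle inequality for the chaotic components.

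Section \ref{prelim} fixes the notation. Section \ref{variances} contains the second moment computations, Section \ref{limits} the limit theorems, and Section \ref{technical} three elementary lemmas. For \eqref{clt} and \eqref{L2}, the reader needs only Section \ref{fbm}, Lemma \ref{moments}, Theorem \ref{main} and Section \ref{technical}.

\section{Preliminaries}\label{prelim}

\subsection{Fractional Brownian motion}\label{fbm}

We assume $\frac23<H<1$ throughout. There is no loss in indexing $B$ by $\R$, so that $B$ is a continuous centered Gaussian process with $B_0=0$ and $\E[(B_t-B_s)^2]=|t-s|^{2H}$ for $s,t\in\R$.

The letters $U,V$ denote compact intervals. We identify $U=[s,t]$, $s<t$, with the point $(s,t)\in\R^2$, and write $\mathrm dU=\mathrm ds\dd t$, $|U|=t-s$ and $B(U)=B_t-B_s$. Since $H>\frac12$,
\begin{equation}\label{mu}
\mu(U,V):=\E[B(U)B(V)]=\int_U\int_V\gamma(x-y)\dd y\dd x,\qquad\gamma(z):=H(2H-1)|z|^{2H-2}.
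\end{equation}
In particular, $\nu(\mathrm dx,\mathrm dy):=\gamma(x-y)\dd x\dd y$ is a probability measure on $[0,1]^2$. Put
\[
a(U):=1+|U|^{2H},\qquad D(U,V):=a(U)a(V)-\mu(U,V)^2.
\]
The function $D$ is symmetric and invariant under a common translation of $U$ and $V$, and $D\geq1$ by the Cauchy--Schwarz inequality. The intervals of length $u$ that contain a given point $x$ have left endpoint in $[x-u,x]$. Hence the constant in \eqref{L2} satisfies
\begin{equation}\label{c}
c=\frac1{\sqrt{2\pi}}\int_{U\ni x}a(U)^{-3/2}\dd U\qquad\text{for every }x\in\R.
\end{equation}
It is finite because $3H>2$.

Finally, we replace small $\eps$ by large times. Write $p:=p_1$ and
\[
A_L:=\int_{U\subset[0,L]}p'(B(U))\dd U.
\]
Given $\eps$, let $L:=T\eps^{-\frac1{2H}}$, and let $\widetilde A_L$ be the same functional of the fractional Brownian motion $\widetilde B_t:=\eps^{-1/2}B_{\eps^{1/(2H)}t}$. Since $p_\eps'(\sqrt\eps\,x)=\eps^{-1}p'(x)$, a change of variables gives
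\begin{equation}\label{scaling}
\alpha_\eps=\eps^{\frac1H-1}\widetilde A_L,\qquad B_T=\eps^{\frac12}\widetilde B_L.
\end{equation}

\subsection{Chaotic components of \texorpdfstring{$\alpha_\eps$}{the approximation}}

This subsection serves only for Theorems \ref{chaosL2} and \ref{chaosCLT}; see \cite{NPbook} for background. Let $\Hg$ be the Hilbert space generated by the indicators of intervals, with $\langle\one_U,\one_V\rangle=\mu(U,V)$. We write $J_m$ for the projection on the $m$th Wiener chaos and $I_m$ for the multiple integral, so that $\E[I_m(f)^2]=m!\Norm f^2$ for symmetric $f\in\Hg^{\otimes m}$. The contraction $\otimes_k$ is bilinear and satisfies $\Norm{f\otimes_kg}\le\Norm f\Norm g$ and
\[
\one_U^{\otimes m}\otimes_k\one_V^{\otimes m}=\mu(U,V)^k\,\one_U^{\otimes(m-k)}\otimes\one_V^{\otimes(m-k)}.
\]
We use the following form of the fourth moment theorem of Nualart and Peccati \cite{NP}. \emph{Let $m\ge2$ and let $f_n\in\Hg^{\otimes m}$ be symmetric. If $m!\Norm{f_n}^2\to\tau^2\in(0,\infty)$ and $\Norm{f_n\otimes_kf_n}\to0$ for $1\le k\le m-1$, then $I_m(f_n)$ converges in law to $\mathcal N(0,\tau^2)$.}

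Expanding in Hermite polynomials gives
\[
J_m[p_\eps'(B(U))]=\frac1{m!}\E\big[p_\eps^{(m+1)}(B(U))\big]I_m(\one_U^{\otimes m})=\frac1{m!}\,p^{(m+1)}_{\eps+|U|^{2H}}(0)\,I_m(\one_U^{\otimes m}),
\]
which vanishes for even $m$. From now on $m=2q-1$ with $q\geq2$. Set $\beta_q:=(2^{q-\frac12}(q-1)!\sqrt\pi)^{-1}$ and
\[
w_\eps(u):=(-1)^q\beta_q(\eps+u^{2H})^{-q-\frac12},\qquad g_{u,L}:=\int_0^{(L-u)_+}\one_{[s,s+u]}^{\otimes m}\dd s.
\]
Grouping the intervals by their length $u$, we obtain
\begin{equation}\label{kernel}
J_m[\alpha_\eps]=I_m(f_{\eps,T}),\qquad J_m[A_L]=I_m(f_{1,L}),\qquad f_{\eps,L}:=\int_0^\infty w_\eps(u)g_{u,L}\dd u.
\end{equation}
We also need the even function $\rho_u(x):=\mu([0,u],[x,x+u])=u^{2H}\rho_1(x/u)$. We have $\rho_1\le1$, and $\rho_1(x)\le\gamma(|x|-1)$ for $|x|>1$ by \eqref{mu}. Thus, for some constant $C$,
\begin{equation}\label{rho}
0\le\rho_1(x)\le C(1+|x|)^{2H-2}.
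\end{equation}

\section{Behavior of the second moments}\label{variances}

The first lemma gives the two moment estimates from which \eqref{L2} follows.

\begin{lemma}\label{moments}
We have
\[
\limsup_{L\to\infty}L^{-2H}\E[A_L^2]\le c^2\qquad\text{and}\qquad\lim_{L\to\infty}L^{-2H}\E[A_LB_L]=-c.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{gauss} and the symmetry between $U$ and $V$,
\[
\E[A_L^2]=\frac1\pi\int_{U\subset[0,L]}\int_{V\subset[0,L],\ |V|\le|U|}\mu(U,V)D(U,V)^{-3/2}\dd V\dd U.
\]
Insert \eqref{mu} and integrate first over $U\ni x$ and $V\ni y$, dropping the constraint that they lie in $[0,L]$. All terms are nonnegative, so
\begin{equation}\label{upper}
L^{-2H}\E[A_L^2]\le L^{-2H}\int_{[0,L]^2}\Phi(y-x)\gamma(x-y)\dd x\dd y=\int_{[0,1]^2}\Phi(L(y-x))\dd\nu,
\end{equation}
where
\[
\Phi(z):=\frac1\pi\int_{U\ni0}\bigg(\int_{V\ni0,\ |V|\le|U|}D(U,V+z)^{-3/2}\dd V\bigg)\dd U.
\]
By Lemma \ref{key}, the inner integral is at most $Ka(U)^{-3/2}$ for every $z$. This bound is integrable over $U\ni0$ by \eqref{c}, so $\Phi$ is bounded. For fixed $U$, the inner integral is taken over a set of finite measure, its integrand is at most $1$, and $\mu(U,V+z)\to0$ as $|z|\to\infty$. Dominated convergence, first in $V$ and then in $U$, yields
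\[
\lim_{|z|\to\infty}\Phi(z)=\frac1\pi\int_{U\ni0}\int_{V\ni0,\ |V|\le|U|}a(U)^{-3/2}a(V)^{-3/2}\dd V\dd U=c^2.
\]
As $\nu$ gives no mass to the diagonal, the right-hand side of \eqref{upper} tends to $c^2$.

Next, Lemma \ref{gauss} and \eqref{mu} give
\begin{align*}
-L^{-2H}\E[A_LB_L]&=\frac{L^{-2H}}{\sqrt{2\pi}}\int_{U\subset[0,L]}\frac{\mu(U,[0,L])}{a(U)^{3/2}}\dd U\\
&=\int_{[0,1]^2}\bigg(\frac1{\sqrt{2\pi}}\int_{0\in U\subset[-Lx,L(1-x)]}a(U)^{-3/2}\dd U\bigg)\dd\nu.
\end{align*}
For $0<x<1$ the expression in parentheses increases to $c$, and monotone convergence proves the second assertion.
\end{proof}

The next lemma plays the same role for the chaotic components.

\begin{lemma}\label{chaosvar}
Let $q\ge2$, $m=2q-1$ and $H<\frac{4q-3}{4q-2}$. There is a constant $C$, depending only on $H$ and $q$, such that for all $u,L>0$ and $\eps\geq0$,
\begin{equation}\label{lag}
|w_\eps(u)|\Norm{g_{u,L}}\le C\sqrt L\,\frac{\sqrt u}{\eps+u^{2H}}.
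\end{equation}
If also $H>\frac34$, then $\frac TLm!\Norm{f_{1,L}}^2\to\sigma_q^2\in(0,\infty)$ as $L\to\infty$, where
\begin{equation}\label{sigmaq}
\sigma_q^2:=2\,m!\,\beta_q^2\,T\int_{\R_+^3}G(x,u,v)\dd x\dd u\dd v,\qquad G(x,u,v):=\frac{\mu([0,u],[x,x+v])^m}{\big((1+u^{2H})(1+v^{2H})\big)^{q+\frac12}}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound on $H$ says that $m(2-2H)>1$, so $\rho_1^m$ is integrable by \eqref{rho}. Hence
\[
\Norm{g_{u,L}}^2\le\int_{[0,L]^2}\rho_u(s-s')^m\dd s\dd s'\le L\,u^{2Hm+1}\int_\R\rho_1(x)^m\dd x.
\]
Since $|w_\eps(u)|\le\beta_qu^{-Hm}(\eps+u^{2H})^{-1}$, this proves \eqref{lag}.

If $H>\frac34$, then $\sqrt u/(1+u^{2H})$ is integrable on $\R_+$. By \eqref{lag} and the triangle inequality, $L^{-1/2}\Norm{f_{1,L}}$ is bounded in $L$. Now expand $\Norm{f_{1,L}}^2$ as an integral over pairs of intervals. By symmetry we may take them to be $[s,s+u]$ and $[s+x,s+x+v]$ with $x\geq0$. Integrating in $s$ gives
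\[
\frac1L\Norm{f_{1,L}}^2=2\beta_q^2\int_{\R_+^3}\Big(1-\frac{\max(u,x+v)}L\Big)_+G(x,u,v)\dd x\dd u\dd v.
\]
As $G>0$, monotone convergence identifies the limit, which is finite by the bound just obtained.
\end{proof}

\section{Limit behavior of \texorpdfstring{$\alpha_\eps$}{the approximation} and its chaotic components}\label{limits}

We can now prove the main result.

\begin{theorem}\label{main}
Let $T>0$ and $\frac23<H<1$. Then $\eps^{\frac32-\frac1H}\alpha_\eps\to-cB_T$ in $L^2$ as $\eps\to0$. In particular, \eqref{clt} holds with $\sigma^2$ given by \eqref{sigma}.
\end{theorem}

\begin{proof}
By \eqref{scaling} and the relation $\eps=(T/L)^{2H}$,
\[
\E\Big[\big(\eps^{\frac32-\frac1H}\alpha_\eps+cB_T\big)^2\Big]=T^{2H}\Big(L^{-2H}\E[A_L^2]+2cL^{-2H}\E[A_LB_L]+c^2\Big).
\]
By Lemma \ref{moments}, the upper limit of the right-hand side is at most $T^{2H}(c^2-2c^2+c^2)=0$.

The limit $-cB_T$ is centered Gaussian with variance $c^2T^{2H}$. The substitution $v=u^{2H}$ gives $c=(2H\sqrt{2\pi})^{-1}\Beta(\frac1H,\frac32-\frac1H)$. Since $\Beta(2,2H-1)=(2H(2H-1))^{-1}$, we conclude that $c^2T^{2H}=\sigma^2$.
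\end{proof}

The two remaining results are Theorems 4.2 and 4.3 of \cite{JN}.

\begin{theorem}\label{chaosL2}
Let $T>0$, $q\ge2$ and $\frac23<H<\frac34$. Then $J_{2q-1}[\alpha_\eps]$ converges in $L^2$ as $\eps\to0$.
\end{theorem}

\begin{proof}
Since $\frac34<\frac{4q-3}{4q-2}$, the bound \eqref{lag} applies. The integrand defining $f_{\eps,T}$ in \eqref{kernel} therefore has norm at most $C\sqrt T\,u^{\frac12-2H}\one_{(0,T)}(u)$, which is integrable because $H<\frac34$. By dominated convergence, $f_{\eps,T}\to f_{0,T}$ in $\Hg^{\otimes m}$.
\end{proof}

\begin{theorem}\label{chaosCLT}
Let $T>0$, $q\ge2$ and $\frac34<H<\frac{4q-3}{4q-2}$. Then, with $\sigma_q^2$ given by \eqref{sigmaq},
\[
\eps^{1-\frac3{4H}}J_{2q-1}[\alpha_\eps]\stackrel{Law}{\longrightarrow}\mathcal N(0,\sigma_q^2)\qquad\text{as }\eps\to0.
\]
\end{theorem}

\begin{proof}
The processes $B$ and $\widetilde B$ generate the same chaoses. By \eqref{scaling}, the variable in the statement thus has the law of $\sqrt{T/L}\,I_m(f_{1,L})$. Its variance tends to $\sigma_q^2$ by Lemma \ref{chaosvar}. By the fourth moment theorem, it remains to show that for $1\le k\le m-1$ the right-hand side of
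\[
\frac1L\Norm{f_{1,L}\otimes_kf_{1,L}}\le\int_{\R_+^2}|w_1(u)w_1(v)|\,\frac{\Norm{g_{u,L}\otimes_kg_{v,L}}}L\dd u\dd v
\]
tends to zero. By \eqref{lag}, the integrand is at most $C^2\sqrt{uv}\,(1+u^{2H})^{-1}(1+v^{2H})^{-1}$, which is integrable. So it suffices to prove that $\Norm{g_{u,L}\otimes_kg_{v,L}}=o(L)$ for fixed $u$ and $v$.

Put $\rho:=\rho_{\max(u,v)}$. By \eqref{mu}, $\mu$ is nonnegative and increases when either interval is enlarged. Therefore
\begin{align*}
\Norm{g_{u,L}\otimes_kg_{v,L}}^2&\le\int_{[0,L]^4}\rho(s_1-s_2)^k\rho(s_1-s_3)^{m-k}\rho(s_3-s_4)^k\rho(s_2-s_4)^{m-k}\dd s\\
&\le L\bigg(\int_\R\rho^m\bigg)\bigg(\int_{-L}^L\rho^k\bigg)\bigg(\int_{-L}^L\rho^{m-k}\bigg),
\end{align*}
where we used H\"older's inequality in $s_1$ and then integrated in $s_2,s_3,s_4$. Choose $\theta$ with $\frac1m<\theta<\min(2-2H,\frac1{m-1})$. By \eqref{rho}, $\rho(x)=O(|x|^{-\theta})$ uniformly in $x\ne0$, so $\int_{-L}^L\rho^j=O(L^{1-j\theta})$ for $1\le j\le m-1$. The last display is thus $O(L^{3-m\theta})=o(L^2)$, as required.
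\end{proof}

\section{Technical lemmas}\label{technical}

This section proves the facts used in Lemma \ref{moments}. Lemma \ref{gauss} evaluates two Gaussian expectations, Lemma \ref{lnd} is the local nondeterminism property, and Lemma \ref{key} deduces from it the uniform bound on the determinant.

\begin{lemma}\label{gauss}
For all intervals $U$ and $V$,
\[
\E[p'(B(U))p'(B(V))]=\frac{\mu(U,V)}{2\pi D(U,V)^{3/2}},\qquad\E[p'(B(U))B(V)]=-\frac{\mu(U,V)}{\sqrt{2\pi}\,a(U)^{3/2}}.
\]
\end{lemma}

\begin{proof}
Abbreviate $X=B(U)$, $Y=B(V)$, $\mu=\mu(U,V)$ and $D=D(U,V)$. Adding an independent standard normal vector to $(X,Y)$ produces a Gaussian vector with density
\[
\E[p(x-X)p(y-Y)]=\frac1{2\pi\sqrt D}\exp\Big(-\frac{a(V)x^2-2\mu xy+a(U)y^2}{2D}\Big).
\]
Applying $\partial_x\partial_y$ at the origin gives the first formula, since $p'$ is odd. For the second, Gaussian integration by parts gives $\E[p'(X)Y]=\mu\,\E[p''(X)]$, and $\E[p''(X)]=p''_{a(U)}(0)=-(2\pi)^{-1/2}a(U)^{-3/2}$.
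\end{proof}

\begin{lemma}\label{lnd}
There is $\kappa>0$, depending only on $H$, with the following property. If $Z=\sum_{j=0}^nb_jB_{t_j}$, where $\sum_jb_j=0$, $|b_0|=1$ and $|t_j-t_0|\ge r>0$ for all $j\ge1$, then $\E[Z^2]\ge\kappa r^{2H}$.
\end{lemma}

\begin{proof}
Put $h(\xi):=\sum_jb_je^{i\xi(t_j-t_0)}$. By scaling, $|t|^{2H}=2C_H\int_\R(1-\cos t\xi)|\xi|^{-1-2H}\dd\xi$ for a constant $C_H>0$. Hence
\[
\E[Z^2]=-\frac12\sum_{j,k}b_jb_k|t_j-t_k|^{2H}=C_H\int_\R|h(\xi)|^2|\xi|^{-1-2H}\dd\xi.
\]
Fix a smooth function $\varphi$ supported in $(-1,1)$ with $\varphi(0)=1$, and write $\varphi(x)=\int_\R e^{ix\xi}\psi(\xi)\dd\xi$ with $\psi$ a Schwartz function. Then
\[
b_0=\sum_jb_j\varphi\Big(\frac{t_j-t_0}r\Big)=\int_\R h(\xi)\,r\psi(r\xi)\dd\xi.
\]
The Cauchy--Schwarz inequality gives $1\le C_H^{-1}\E[Z^2]\,r^{-2H}\int_\R|\psi(\eta)|^2|\eta|^{1+2H}\dd\eta$.
\end{proof}

\begin{lemma}\label{key}
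There is a finite constant $K$, depending only on $H$, such that for every interval $U$ and every $y\in\R$,
\[
\int_{V\ni y}D(U,V)^{-3/2}\dd V\le Ka(U)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Write $U=[s,t]$ and $V=[s',t']\ni y$. Put $\lambda:=\mu(U,V)/a(U)$ and $Z:=B(V)-\lambda B(U)$. Expanding the square shows that
\[
D(U,V)=a(U)\big(1+\lambda^2+\E[Z^2]\big).
\]
Let $F:=\{s,t,y\}$ and $r:=\max\{\dist(s',F),\dist(t',F)\}$. One endpoint of $V$ is at distance at least $r$ from $s$, $t$ and $y$. It is also at distance at least $r$ from the other endpoint of $V$, because $y$ lies between the two. Taking it as $t_0$ in Lemma \ref{lnd} gives $\E[Z^2]\ge\kappa r^{2H}$ (which is trivial if $r=0$). Hence
\[
D(U,V)^{-3/2}\le a(U)^{-3/2}(1+\kappa r^{2H})^{-3/2}.
\]
Now $r$ is the distance in the maximum norm from $(s',t')$ to $F\times F$, a set of at most nine points that does not depend on $V$. Bounding the last factor by the sum of the corresponding terms over these points, we obtain the lemma with
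\[
K:=9\int_{\R^2}\big(1+\kappa|\zeta|_\infty^{2H}\big)^{-3/2}\dd\zeta,
\]
which is finite because $3H>2$.
\end{proof}

\end{document}
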